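\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cube}{\{\pm1\}^n}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\gs}{\mathsf N}
\newcommand{\hh}{\mathsf h}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\defi}{def}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\avg}{avg}

\title{Subquadratic-Memory Algorithms Cannot Find\\ Isolated Perceptron Solutions}
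\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almost every solution of the binary perceptron is isolated: no other solution lies within linear Hamming distance of it. Efficient algorithms are believed to miss these solutions and to end up in rare dense regions instead. Hardness of finding isolated solutions is known for stable algorithms, whose success probability is at most about $0.84$, and for online algorithms, which may never revise a sign.

We prove a lower bound that uses neither restriction. Consider any algorithm that makes $p$ passes over the rows or the columns of the $\lfloor\alpha n\rfloor\times n$ constraint matrix with $S$ bits of memory, where $pS\le n^{2-\eps}$. Its running time is unlimited. We show that, except with probability $\exp(-n^{\Omega(1)})$, any solution it outputs has exponentially many solutions of strictly larger margin within distance $\delta n$. This holds at every density and margin and for every $\delta>0$, and the exponent $2$ is optimal. In particular, such an algorithm does not find isolated solutions, and it misses the optimal margin by a constant at every density. These results are unconditional, and they extend to multiparty communication protocols.

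The proof shows that, at any moment of the computation, the part of the matrix that the algorithm has not learned is close in operator norm to a fresh Gaussian matrix. We deduce that the output leaves very few constraints nearly tight, and that such an output always lies in a dense region.
\end{abstract}

\tableofcontents

\section{Introduction}

Many random constraint satisfaction problems have solutions that no known efficient algorithm can reach. Statistical physics explains this through the geometry of the solution space, and predicts which solutions algorithms will find. Proofs of such predictions usually assume that the algorithm reacts gently to perturbations of its input, or that it makes irrevocable decisions. This paper proves a prediction of this kind for the binary perceptron, assuming only a bound on a computational resource.

\subsection{The binary perceptron problem}

Let $G$ be an $m\times n$ standard Gaussian matrix with $m=\lfloor\alpha n\rfloor$. A solution with margin $\kappa$ is a vector $\sigma\in\cube$ all of whose constraint values $(G\sigma)_j$ are at least $\kappa\sqrt n$. At every density $\alpha>0$, all but a vanishing fraction of the solutions are at distance $\Omega(n)$ from every other solution. This \emph{strong freezing} was predicted in \cite{KM89,HK14}, proved for the symmetric model in \cite{PX21,ALS21}, and proved in general by Gong and Li \cite{GL26}. Yet efficient algorithms find solutions at positive densities \cite{KR98,ALS22,LSZ25,JL26}.

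Baldassi et al.\ \cite{BIL15} proposed that algorithms find atypical solutions of positive \emph{local entropy}, meaning solutions with exponentially many others nearby. Later work predicted that these dense regions form around solutions of larger margin \cite{BLM21}. Dense regions were constructed in \cite{ALS22}. The other half of the picture is that algorithms can go nowhere else. Its first instance, that isolated solutions are hard to find, was posed as a problem by El Alaoui and Gamarnik \cite{AG25}.

\subsection{Main result}

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Fix any density, any margin and any $\delta,\eps>0$. Suppose that the memory of a streaming algorithm, multiplied by its number of passes, is at most $n^{2-\eps}$. Then, except with probability $\exp(-n^{\Omega(1)})$, any solution it outputs has $e^{\Omega(n)}$ solutions of margin $\kappa+\Omega(1)$ within distance $\delta n$. In particular, that solution is not isolated.
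\end{theorem}

The algorithm may revise every sign in every pass, hash its input, and compute for as long as it likes. When numbers are stored with polylogarithmically many bits, the class contains:
\begin{itemize}
\item online rules that keep a bounded number of running sums, the form taken by the algorithms of \cite{BS20,JL26};
\item first-order methods, including approximate message passing, run for $n^{1-\eps}$ iterations;
\item $n^{1-\eps}$ cyclic epochs of stochastic gradient descent, or $n^{1-\eps}$ systematic sweeps of simulated annealing;
\item any procedure that makes $n^{1-\eps}$ adaptive matrix--vector products and post-processes them arbitrarily.
\end{itemize}

The conclusion is stronger than non-isolation. It gives both predictions described above: positive local entropy, and a core of larger margin. It also yields an unconditional statistical-to-computational gap at every density (Corollary~\ref{cor:gap}). For the symmetric perceptron with small margin $\kappa$, the first half of our proof shows that these algorithms fail above density $O(\kappa^2\log(1/\kappa))$, although solutions exist up to density of order $1/\log(1/\kappa)$ (Theorem~\ref{thm:sbp}).

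The result has limits. It concerns isolation at linear distance and half-space constraints. It does not cover online algorithms with unbounded memory, or polynomial-time algorithms with unrestricted access to the whole matrix.

\subsection{Related work}

\paragraph{Hardness of finding isolated solutions.}
Gong, Huang, Li and Sellke \cite{GHLS26} showed that a stable algorithm locates an isolated solution with probability at most $0.84233+o(1)$. The bound improves to $o(1)$ if the algorithm almost always finds some solution. Li and Schoenbach \cite{LS26}, whose paper is our starting point, proved an $o(1)$ bound for online algorithms, already for polylogarithmic isolation and for general constraint sets. Both papers confine the output to a ball and then use randomness that did not determine the ball. We follow this plan, but a multi-pass algorithm leaves no obvious randomness to use, since it has read every entry many times. Our class of algorithms is incomparable with theirs.

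\paragraph{Algorithmic thresholds.}
Gamarnik, K{\i}z{\i}lda\u g, Perkins and Xu \cite{GKPX22} ruled out stable algorithms for the symmetric perceptron above density $O(\kappa^2\log(1/\kappa))$. Exact thresholds are known for online algorithms \cite{JL26} and for Lipschitz algorithms \cite{HSS26}. Hardness for all polynomial-time algorithms follows from lattice assumptions when $m$ is polynomially smaller than $n$ \cite{VV25}.

\paragraph{Memory lower bounds.}
Quadratic memory lower bounds are known for learning parities \cite{Raz16} and for one-pass computation of approximate null vectors and linear separators \cite{DKS19}. Multi-pass bounds for detecting planted structures appear in \cite{GHPS26}. Our problem has no planted solution, and it is easy to solve with little memory. The lower bound concerns which solutions can be reached.

\paragraph{Techniques.}
Splitting a communication rectangle into a small known part and a pseudorandom remainder is the idea behind lifting theorems \cite{GPW17}. Related decompositions of Gaussian measures appear in \cite{Eld18,Wan26}. We need closeness in operator norm, which we obtain from F\"ollmer's process \cite{Fol85,Leh13}. Step 2 of Section~\ref{sec:pf-gauss} adapts the Poissonization and correlation argument of Gong and Li \cite{GL26}. We also use a weak regularity lemma in the style of \cite{FK99}, a quotient property of Gaussian matrices as in \cite{Woj10}, and a correction of approximate solutions in the spirit of \cite{DS19}.

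\subsection{Roadmap}

Section~\ref{sec:prelim} defines the model. Section~\ref{sec:overview} states the results and the three main ingredients, and derives the main theorem from them. Section~\ref{sec:proofs} proves the ingredients. Appendix~\ref{sec:app} contains standard facts and the supporting lemmas.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Put $A=G/\sqrt n$. A \emph{normalized Gaussian matrix} is one with the law of $A$, and $\gs$ denotes standard Gaussian measure. We write $|x|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm, $|\cdot|_F$ for the Frobenius norm, and $P_V$ for the orthogonal projection onto $V$. Inequalities and positive parts of vectors are taken entrywise, and scalars also denote constant vectors. The \emph{deficiency} of $Y\in\R^m$ at level $\kappa$ is $\defi_\kappa(Y)=|(\kappa-Y)_+|$. Hamming distance is $d_H$, Hamming balls are $B_r(\cdot)$, and $\hh$ is the binary entropy in nats.

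The constants $C,c>0$ may change from line to line. They depend only on $\alpha$ and on a bound for $|\kappa|$. The symbols $O,o,\Omega$ refer to $n\to\infty$ with all other parameters fixed. We fix a large constant $C_0=C_0(\alpha)$. A \emph{net} of a subspace $V$ is a $1$-net of its ball of radius $C_0\sqrt n$, of size $e^{O(\dim V\log n)}$.

\subsection{Definitions}

\begin{definition}[Solutions]
Let $\cS(G,\kappa)=\{\sigma\in\cube:A\sigma\ge\kappa\}$. A solution $\sigma$ is \emph{$r$-isolated} if it is the only solution in $B_r(\sigma)$.
\end{definition}

\begin{definition}[Protocols]
Fix $a\in(0,1/10)$ and put $B=\lceil n^a\rceil$. Split either the columns or the rows of $G$ into $B$ consecutive blocks of nearly equal size, and give block $b$ to player $b$. In an \emph{$a$-protocol}, the players share a random seed and write at most $n^{2-5a}$ bits on a common board. The board and the seed determine who writes next. Each bit is a measurable function of the writer's block, the board and the seed. The output $\sigma\in\cube$ is a function of the final board and the seed.
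\end{definition}

\begin{definition}[Streaming algorithms]
A streaming algorithm reads the columns (or the rows) of $G$ in order, $p$ times. It keeps $S$ bits between consecutive arrivals and updates them by arbitrary measurable randomized rules. Its output is determined by its final state.
\end{definition}

A streaming algorithm with $pS\le n^{2-\eps}$ gives an $a$-protocol with $a=\min\{\eps/7,1/20\}$: each player runs it on her block and writes down its state. Signs that are emitted along the way can be written on the board as well. Similarly, a product $Gx$ or $G^\top y$ at polylogarithmic precision costs $n^{1+a+o(1)}$ bits. So we only consider protocols. An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability at most $\exp(-\Omega(n^{a/50}))$, uniformly over $a$-protocols.

\section{Main result and technical overview}\label{sec:overview}

\begin{theorem}[Binary perceptron]\label{thm:main}
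Fix $\alpha>0$, $\kappa\in\R$ and $\delta\in(0,1)$. There is $\gamma>0$ such that for every $a\in(0,1/10)$, all large $n$, and every $a$-protocol with output $\sigma$,
\[
\PP\Big(\sigma\in\cS(G,\kappa)\ \text{ and }\ |\cS(G,\kappa+\gamma)\cap B_{\delta n}(\sigma)|<e^{\gamma n}\Big)\le\exp(-n^{a/100}).
\]
In particular, $\sigma$ is a $\delta n$-isolated solution with probability at most $\exp(-n^{a/100})$. One value of $\gamma$ works for all $\kappa$ in a bounded set.
\end{theorem}

Let $\kappa^*(G)=\max_{\tau\in\cube}\min_j(A\tau)_j$ be the optimal margin.

\begin{corollary}[A gap at every density]\label{cor:gap}
For every $\alpha>0$ there is $\gamma>0$ such that the output of every $a$-protocol satisfies $\min_j(A\sigma)_j\le\kappa^*(G)-\gamma$ w.o.p.
\end{corollary}

With $O(n^2\log n)$ bits, one pass can store $G$ to accuracy $n^{-2}$, and exhaustive search then reaches margin $\kappa^*(G)-o(1)$. So the exponent $2$ cannot be improved in Corollary~\ref{cor:gap}, and hence not in Theorem~\ref{thm:main}.

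\begin{theorem}[Symmetric perceptron]\label{thm:sbp}
If $0<\kappa\le1/10$ and $\alpha>2\hh(48\kappa^2)$, then the output of every $a$-protocol satisfies $\|A\sigma\|_\infty>\kappa$ w.o.p.
\end{theorem}

For comparison, solutions of $\|A\sigma\|_\infty\le\kappa$ exist up to a density asymptotic to $\log2/\log(1/\kappa)$ as $\kappa\to0$ \cite{PX21,ALS21}, and online algorithms find them at densities of order $\kappa^2$ \cite{BS20,GKPX22}.

\subsection{High-level proof strategy}

We stop the protocol at a moment when its output is roughly known, but not exactly known. We show that the matrix then looks like a known low-rank matrix plus a fresh Gaussian one. We use this twice, at two different scales.

At a fine scale, the remaining Gaussian noise is symmetric, so putting many constraints just above the threshold would also put many just below it. The protocol has too little freedom left to prevent this. Hence only about $u^2n$ constraints of its output have slack at most $u$, while a typical solution has order $un$ such constraints.

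At a coarse scale, the output is confined to a ball, and the same contrast holds among the solutions in that ball. Those with few tight constraints form an exponentially small fraction. Since the protocol found one of them, the ball contains exponentially many solutions. These are solutions of the Gaussian model, which only approximates $A$. So we trade their number for extra margin, and use the margin to correct the approximation.

\subsection{Every protocol passes through Gaussian checkpoints}

\begin{proposition}\label{prop:check}
Fix a deterministic $a$-protocol with output $\sigma$. On an extension of the probability space there are at most $n^2$ decompositions
\[
A=M+QWP+E,\qquad Q=I-P_U,\quad P=I-P_V,
\]
each equipped with a $\sigma$-field $\cF$ and a further subspace $V^+\subseteq\R^n$, with the following properties.
\begin{enumerate}
\item $M,U,V,V^+$ are $\cF$-measurable, and $W$ is a normalized Gaussian matrix independent of $\cF$. The rank of $M$ and the dimensions of $U,V,V^+$ are $O(n^{1-a})$.
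\item W.o.p., all the decompositions satisfy $\|E\|\le n^{-a/10}$ and $\|M\|,\|W\|\le C_0$.
\item For every fixed $d\in(0,1/2)$ and large $n$, one of the decompositions satisfies
\[
|P\sigma|^2\ge dn\qquad\text{and}\qquad\dist(\sigma,V^+)^2\le2dn .
\]
We call it a \emph{$d$-checkpoint}.
\end{enumerate}
\end{proposition}

Which decomposition is the checkpoint depends on $\sigma$. So we will always take a union bound over all of them.

\subsection{Protocols leave few constraints nearly tight}

\begin{lemma}\label{lem:gap}
Fix a sufficiently small $u>0$. W.o.p., if the output $\sigma$ of an $a$-protocol lies in $\cS(G,\kappa)$, then
\[
\#\{j:(A\sigma)_j\le\kappa+u\}\le Cu^2\log^3(1/u)\,n .
\]
\end{lemma}

\subsection{A solution with few tight constraints is not alone}

The rest of the proof uses a small constant $t>0$, chosen in terms of $\alpha,\kappa,\delta$ only, and the parameters
\[
L=\log(1/t),\qquad \eta=t^{2.02},\qquad \zeta=tL^2,\qquad s=t^{0.35}.
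\]
Thus $\sqrt\eta\ll t\ll\zeta\ll s$ as $t\to0$.

Call a partition $\cP$ of $[m]$ \emph{tame} if it has at most $n/\log^{3/2}n$ singletons and all its other parts have size at least $n^{1-a/2}$. Let $\Pi$ be the projection that averages a vector over each part.

\begin{definition}[Admissible vectors]\label{def:adm}
Fix a tame partition and a vector $y\in\ran\Pi$ with $|y|\le C_0\sqrt n$. A vector $Y\in\R^m$ is \emph{admissible} if $Y=\bar Y+\xi+e$, where
\begin{enumerate}
\item[(A1)] $\bar Y\ge\kappa+t$, $|\bar Y|\le C_0\sqrt n$ and $|\Pi\bar Y-y|\le1$;
\item[(A2)] $\#\{j:\bar Y_j<\kappa+u\}\le u^2L^4n$ for $u\in\{2\zeta,3s\}$;
\item[(A3)] $\|\xi\|_\infty\le\zeta/4$ and $|e|\le\eta\sqrt n$.
\end{enumerate}
\end{definition}

One should think of $\bar Y$ as the constraint values of a fractional point with extra margin $t$, and of $\xi$ as the error made in rounding it. This error is larger than the margin. The next proposition says that another candidate does much better.

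\begin{proposition}\label{prop:gauss}
Fix $d>0$, let $t$ be small in terms of $\alpha,\kappa,d$, and let $n$ be large. Let $\cP$ and $y$ be as in Definition~\ref{def:adm}. Let $U'\supseteq\ran\Pi$ satisfy $\dim U'\le\dim\ran\Pi+O(n^{1-a})$, and put $Q'=I-P_{U'}$. Let $|x_0|\le C_0\sqrt n$, and let $T\subseteq\cube$ satisfy $|\tau-x_0|^2\ge dn/2$ for all $\tau\in T$. For a normalized Gaussian matrix $W$, put
\[
Y(\tau)=y+Q'W(\tau-x_0).
\]
Then with probability at least $1-e^{-t^5n}$ the following holds. If $Y(\tau)$ is admissible for some $\tau\in T$, then $\defi_{\kappa+t/2}(Y(\tau'))\le C\eta\sqrt n$ for some $\tau'\in T$.
\end{proposition}

\subsection{Putting it all together}

We use three lemmas from Appendix~\ref{sec:app}. Lemma~\ref{lem:steer} moves a small set of constraints by a fractional change of $\sigma$. Lemma~\ref{lem:repair} turns an approximate solution with extra margin into many exact solutions. Lemma~\ref{lem:part} supplies the partition.

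\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that the protocol is deterministic (Appendix~\ref{sec:det}). Put $d=\delta/10$. We work on the event that $A$ is regular in the sense of Lemma~\ref{lem:steer}, that item 2 of Proposition~\ref{prop:check} holds, and that the conclusion of Lemma~\ref{lem:gap} holds for $u\in\{2t,4\zeta,6s\}$.

\paragraph{A union bound.}
Fix a decomposition and condition on $\cF$. Consider all tuples $(x_0,x_1,y_0,\cP,y)$ in which $x_0,x_1,y_0$ lie in nets of $V,V^+,\ran M$ respectively, $\cP$ lies in the family that Lemma~\ref{lem:part} associates with $(U,y_0)$, and $y$ lies in a net of $\ran\Pi$. There are $e^{o(n)}$ tuples. For each of them put $U'=U+\ran\Pi$, $Q'=I-P_{U'}$ and $M'=M+(Q-Q')WP$, and define
\[
T=\Big\{\tau\in\cube:\ |P_V\tau-x_0|\le t^5\sqrt n,\ \ |M'\tau-y|\le2t^5\sqrt n,\ \ |\tau-x_0|^2\ge\tfrac{dn}2,\ \ |\tau-x_1|^2\le3dn\Big\}.
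\]
Since $A=M'+Q'WP+E$, on our event we have
\begin{equation}\label{eq:approx}
|A\tau-Y(\tau)|\le Ct^5\sqrt n\qquad\text{for all }\tau\in T.
\end{equation}
Given $\cF$, the set $T$ depends only on $(Q-Q')W$, which is independent of $Q'W$. So Proposition~\ref{prop:gauss} applies. By a union bound, w.o.p.\ its conclusion holds for all tuples of all decompositions. Assume this too, and suppose that $\sigma\in\cS(G,\kappa)$.

\paragraph{An admissible candidate.}
Let $J=\{j:(A\sigma)_j<\kappa+2t\}$ and $\eps=t^2L^2$. Then $|J|\le Ct^2L^3n$, so the vector equal to $2t/\eps$ on $J$ has norm at most $CL^{-1/2}\sqrt n$. Lemma~\ref{lem:steer} gives $z\in[-1,1]^n$ with $\eps Az\ge2t$ on $J$ and $Az\ge-C$ everywhere. Put $x=(1-\eps)\sigma+\eps z$ and $\bar Y=Ax$. Then
\[
\bar Y-\kappa\ge(1-\eps)(A\sigma-\kappa)-C\eps\quad\text{everywhere},\qquad \bar Y-\kappa\ge2t-C\eps\quad\text{on }J.
\]
Hence $\bar Y\ge\kappa+t$. Also, for $u\ge t$, the inequality $\bar Y_j<\kappa+u$ implies $(A\sigma)_j\le\kappa+2u$. This gives (A2).

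Take the $d$-checkpoint. Choose $x_0,x_1,y_0$ within distance $1$ of $P_Vx$, $P_{V^+}\sigma$ and $Mx$. Choose $\cP$ for $\bar Y$ by Lemma~\ref{lem:part}, and choose $y$ within distance $1$ of $\Pi\bar Y$. Now (A1) holds.

Round $x$ to a random $\tau\in\cube$ with independent coordinates and mean $x$. Each of $P_V$, $M$ and $P_{U'}A$ has squared Frobenius norm $o(n)$. By Markov's inequality and \eqref{eq:bern}, some outcome $\tau$ has all of the following properties:
\begin{itemize}
\item $d_H(\tau,\sigma)\le2\eps n$;
\item $P_V(\tau-x)$, $M(\tau-x)$ and $P_{U'}A(\tau-x)$ have norm $o(\sqrt n)$;
\item $A(\tau-x)=\xi+e$ with $\|\xi\|_\infty\le\zeta/4$ and $|e|\le t^5\sqrt n$.
\end{itemize}
The last property uses $\zeta^2/\eps=L^2$.

We claim that $\tau\in T$. The first condition is clear. For the second, note that
\[
M'\tau=P_{U'}(A-E)\tau+Q'M\tau=P_{U'}\bar Y+Q'y_0+o(\sqrt n).
\]
By Lemma~\ref{lem:part}, the right side is within $t^5\sqrt n+o(\sqrt n)$ of $y$. The last two conditions follow from the definition of a checkpoint, because $|\tau-x_0|\ge|P\tau|$ and $|\tau-\sigma|^2\le8\eps n$. By \eqref{eq:approx}, $Y(\tau)$ is admissible.

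\paragraph{Conclusion.}
By Proposition~\ref{prop:gauss} and \eqref{eq:approx}, some $\tau'\in T$ has $\defi_{\kappa+t/2}(A\tau')\le C\eta\sqrt n\le(t/8)^{2.01}\sqrt n$. Both $\tau'$ and $\sigma$ are close to $x_1$, and this gives $d_H(\tau',\sigma)\le3dn$. Lemma~\ref{lem:repair}(a) gives a point of $\cS(G,\kappa+t/4)$ within distance $t^2n$ of $\tau'$. Lemma~\ref{lem:repair}(b) then gives $e^{t^3n}$ points of $\cS(G,\kappa+t/10)$ within distance $3dn+2t^2n\le\delta n$ of $\sigma$. Take $\gamma=t^3$. Every requirement on $t$ was independent of $a$ and uniform over bounded $\kappa$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
W.o.p.\ $|\kappa^*(G)|\le C$ for some $C=C(\alpha)$. The upper bound follows from the bound on $\|A\|$. For the lower bound, apply Lemma~\ref{lem:repair}(a) to the all-ones vector at a sufficiently negative level. If the margin of $\sigma$ is below $-C-1$, we are done. Otherwise apply Theorem~\ref{thm:main}, with $\delta=1/2$, at each point of a grid of mesh $\gamma/2$ covering $[-C-1,C]$. The margin of $\sigma$ is then at most $\kappa^*(G)-\gamma/2$. (The proof of Theorem~\ref{thm:main} shows that its conclusion holds w.o.p.)
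\end{proof}

\section{Main proofs}\label{sec:proofs}

\subsection{Every protocol passes through Gaussian checkpoints}

In this subsection we put
\[
\Delta=n^{2-4a},\qquad \nu=n^{-a/4},\qquad \rho=\sqrt{1-\nu},\qquad n_*=n^{1-a/2},\qquad p=\lceil n^{a/50}\rceil .
\]
We first treat a single block. The idea is to add a little noise and examine the \emph{score}, the gradient of the log-density. A score with small operator norm certifies that the matrix is nearly Gaussian. We remove the large singular directions of the score by revealing them. This creates new large directions, but far fewer, because a direction in a thin block has a short description.

\begin{lemma}\label{lem:block}
Let $X_0$ be a matrix with $O(n)$ rows and $O(n^{1-a})$ columns whose law is $\gs(\cdot\mid R)$, where $\gs(R)\ge e^{-\Delta}$. Let $X_k=\rho X_{k-1}+\sqrt\nu Z_k$, where the $Z_k$ are independent standard Gaussian matrices. There are
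\begin{itemize}
\item an integer $K=O(1)$ that does not depend on $R$,
\item a finitely valued function $\Lambda$ of $(X_0,Z_1,\dots,Z_{K-1})$, and
\item a $\Lambda$-measurable subspace $V$ and a deterministic subspace $U$, of dimension $O(n^{1-2.5a})$,
\end{itemize}
with the following property. Let $f_\Lambda$ be the density of $X_K$ given $\Lambda$ with respect to $\gs$, and put $S^\circ=(I-P_U)\,\nabla\log f_\Lambda(X_K)\,(I-P_V)$. Then
\[
\big(\E\|S^\circ\|^{2p}\big)^{1/2p}=O(n^{1/2-a/8}),\qquad \big\|\E\,S^\circ S^{\circ\top}\big\|\le n^{1-a/4}/B .
\]
\end{lemma}

\begin{proof}
We construct labels $\Lambda_1,\Lambda_2,\dots$, where $\Lambda_k$ is a function of $(X_k,\Lambda_{<k})$ that takes at most $e^{H_k}$ values. Put $H_0=\Delta$. Let $S_k$ be the gradient at $X_k$ of the log-density of $X_k$ given $\Lambda_{<k}$, relative to $\gs$. Differentiating the Gaussian convolution gives
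\[
S_k=\E[N_k\mid X_k,\Lambda_{<k}],\qquad\text{where }N_k=X_k-Z_k/\sqrt\nu .
\]

\emph{A recursion for the score.} Put $D_1=S_1$. For $k\ge2$ put $D_k=\E[N_k-\rho N_{k-1}\mid X_k,\Lambda_{<k}]$. The label $\Lambda_{k-1}$ is a function of $(X_{k-1},\Lambda_{<k-1})$, and $Z_k$ is independent of the past. So the tower property gives
\begin{equation}\label{eq:rec}
S_k=\rho\,\E[S_{k-1}\mid X_k,\Lambda_{<k}]+D_k .
\end{equation}
We claim that
\begin{equation}\label{eq:D}
\big(\E|D_k|_F^{2p}\big)^{1/p}\le C(H_{k-1}+p)/\nu .
\end{equation}
For $k\ge2$ we have
\[
N_k-\rho N_{k-1}=\frac{\rho}{\sqrt\nu}(Z_{k-1}-\rho Z_k),\qquad X_k=\rho^2X_{k-2}+\sqrt\nu(\rho Z_{k-1}+Z_k).
\]
The two combinations of $Z_{k-1}$ and $Z_k$ are independent. Hence $N_k-\rho N_{k-1}$ is a centered Gaussian matrix, with entries of variance at most $2/\nu$, that is independent of $(X_k,\Lambda_{<k-1})$. By Fact~\ref{fact:gauss}(a), $|D_k|_F^2\le(4/\nu)\log(1/q)$, where $q$ is the conditional probability of the realized value of $\Lambda_{k-1}$ given $(X_k,\Lambda_{<k-1})$. Moreover $\PP(\log(1/q)>H_{k-1}+x)\le e^{-x}$. This proves \eqref{eq:D} for $k\ge2$.

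For $k=1$, observe that $N_1$ is independent of $X_1$ when $X_0\sim\gs$. The same argument applies, with $q$ the probability under that law that $X_0\in R$ given $X_1$. Here $\PP(\log(1/q)>\Delta+x)\le e^{-\Delta-x}/\gs(R)\le e^{-x}$.

\emph{The labels.} If $H_{k-1}\le n_*$, set $K=k$ and stop. Otherwise put $r_k=\lceil H_{k-1}/n_*\rceil$. Let $\Lambda_k$ list the top $r_k$ right singular vectors of $D_k$, with entries rounded to multiples of $n^{-3}$. We may take $H_k=O(r_kn^{1-a}\log n)$, so $H_k\le n^{-a/3}H_{k-1}$. Thus $K=O(1)$, and $K$ does not depend on $R$.

Let $P_k$ be the projection onto the orthogonal complement of all vectors listed in $\Lambda_1,\dots,\Lambda_k$, and put $P_K=P_{K-1}$. For $k<K$,
\[
\|D_kP_k\|\le\big(r_k^{-1/2}+n^{-2}r_k^{1/2}\big)|D_k|_F\le2r_k^{-1/2}|D_k|_F .
\]
By \eqref{eq:D}, $\|D_kP_k\|$ has $L^{2p}$ norm $O(\sqrt{n_*/\nu})=O(n^{1/2-a/8})$. The same holds for $k=K$, since $H_{K-1}\le n_*$. As $P_{k-1}$ is $\Lambda_{<k}$-measurable, \eqref{eq:rec} gives
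\[
\|S_kP_k\|\le\E\big[\|S_{k-1}P_{k-1}\|\bigm|X_k,\Lambda_{<k}\big]+\|D_kP_k\| .
\]
So $\|S_KP_K\|$ has $L^{2p}$ norm $O(n^{1/2-a/8})$. Take $\Lambda=\Lambda_{<K}$ and $V=\ker P_K$. Then $\dim V\le\sum_kr_k=O(n^{1-3.5a})$.

\emph{The other side.} By \eqref{eq:rec} and \eqref{eq:D}, the matrix $\E\,S_KP_KS_K^\top$ has trace $O(\Delta/\nu)$. Let $U$ be spanned by its eigenvectors with eigenvalue above $n^{1-a/4}/B$. There are $O(n^{1-2.5a})$ of these.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:check}]
Pad the protocol to a fixed length. For a prefix $\pi$ of the board, let $R_b(\pi)$ be the set of values of block $b$ that are consistent with the bits that player $b$ wrote in $\pi$. The event that the prefix is $\pi$ is the product of these sets. So, given $\pi$, the blocks are independent with laws $\gs(\cdot\mid R_b(\pi))$. Call $\pi$ \emph{rare} if $\gs(R_b(\pi))<e^{-\Delta}$ for some $b$. There are at most $2^{n^{2-5a}+1}$ prefixes and each rare one has probability below $e^{-\Delta}$. So w.o.p.\ no rare prefix occurs.

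\emph{The subspaces.} Draw the noise matrices $Z_1,\dots,Z_K$ once for the whole matrix, and let $X$ be the resulting smoothed version of $G$. Then $\|X-G\|=O(\sqrt{\nu n})$ with probability $1-e^{-\Omega(n)}$. At each time, apply Lemma~\ref{lem:block} to each block with $R=R_b(\pi)$, transposing the block if it consists of rows. This gives player $b$ a label and two subspaces, $U_b\subseteq\R^m$ and $V_b\subseteq\R^n$. We always use the same construction for the same set $R$. If $R$ is the whole space, the score is zero, and we use trivial labels and zero subspaces. We do the same if $\gs(R)<e^{-\Delta}$.

When the protocol ends, we add $B$ more time steps. In the $b$-th of them, player $b$ adds to $V_b$ the restriction of $\sigma$ to the columns that meet her block. This only removes more of the score, so the bounds of Lemma~\ref{lem:block} are unaffected.

At each time $\ell\ge1$ exactly one player $b(\ell)$ has just moved, and only her subspaces can have changed. Put $V^+=\sum_bV_b$. Let $U$ and $V$ be the sums of the $U_b$ and of the $V_b$ over $b\ne b(\ell)$. Add the coordinates of block $b(\ell)$ to $V$ if the blocks are columns, and to $U$ if they are rows. Put $M=(X-QXP)/\sqrt n$, and let $\cF$ be generated by $\pi$, the labels and $M$. All these subspaces have dimension $O(n^{1-a})$, and $M$ has rank $O(n^{1-a})$ because $QMP=0$.

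\emph{Item 3.} The space $V^+$ is zero at time $0$ and contains $\sigma$ at the final time. Take the first $\ell$ at which $\dist(\sigma,V^+)^2\le2dn$. The sum of the $V_b$ over $b\ne b(\ell)$ is contained in the previous value of $V^+$, so its squared distance from $\sigma$ exceeds $2dn$. Adding the coordinates of one column block lowers this by at most $O(n^{1-a})$. Hence $|P\sigma|^2\ge dn$.

\emph{The Gaussian part.} Fix $\ell$ and a prefix $\pi$ that is not rare. We describe the column case; the row case is its transpose. Given the labels, the density $f$ of $X$ relative to $\gs$ is a product over the blocks. It is positive, smooth and bounded with bounded gradient, since it is a Gaussian smoothing of a bounded density. Let $S=\nabla\log f(X)$. Given $\cF$, the matrix $QXP$ lives on the space $\{QHP:H\in\R^{m\times n}\}$. Its density relative to the standard Gaussian on that space is proportional to $f(\sqrt nM+\cdot)$, so its score is $QSP$. We have
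\[
\|QSP\|^2\le\Big\|\sum_bS_b^\circ S_b^{\circ\top}\Big\|,
\]
and the summands are independent given $\pi$. By Fact~\ref{fact:ros} and Lemma~\ref{lem:block}, and since $B^{1/p}=O(1)$, the $L^{2p}$ norm of $\|QSP\|$ is $O(\sqrt p\,n^{1/2-a/8})$.

Apply Lemma~\ref{lem:follmer} conditionally on $\cF$. It couples $QXP$ with a standard Gaussian $\Xi$ on the same space so that $\|QXP-\Xi\|$ obeys the same $L^{2p}$ bound. Complete $\Xi/\sqrt n$ with fresh Gaussians to a normalized Gaussian matrix $W$, so that $QWP=\Xi/\sqrt n$. The conditional law of $W$ does not depend on $\cF$, and
\[
\sqrt n\,E=(G-X)+(QXP-\Xi).
\]
By Markov's inequality, $\|E\|=O(\sqrt p\,n^{-a/8})\le n^{-a/10}$ except with probability $O(e^{-p})$. For a rare prefix, take $W$ independent of everything. A union bound over $\ell$ and Fact~\ref{fact:gauss}(c) give item 2.
\end{proof}

\subsection{Protocols leave few constraints nearly tight}

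\begin{lemma}\label{lem:first}
Fix $d\in(0,1/6)$ and $c_0>0$. Let $\cE\subseteq\R^m$, and let $\cE^+$ be its open neighborhood of radius $n^{1/2-a/20}$. Suppose that, for a standard Gaussian vector $g$,
\[
\PP(y+\vartheta g\in\cE^+)\le e^{-(\hh(3d)+c_0)n}\qquad\text{for all }y\in\R^m\text{ and }\vartheta\ge\sqrt d .
\]
Then the output of every $a$-protocol satisfies $A\sigma\notin\cE$ w.o.p.
\end{lemma}

\begin{proof}
Fix a decomposition and condition on $\cF$. Consider the points $\tau\in\cube$ that satisfy $|P\tau|^2\ge dn$ and lie within $\sqrt{2dn}+1$ of a net of $V^+$. Two cube points that are this close to the same net point have Hamming distance at most $3dn$. So there are at most $e^{\hh(3d)n+o(n)}$ such points. At the $d$-checkpoint, $\sigma$ is one of them, and $A\sigma$ is within $2n^{1/2-a/10}$ of $y+QWP\sigma$ for some $y$ in a net of $\ran M$.

Fix $y$ and $\tau$. The vector $P_UWP\tau$ is independent of $QWP\tau$, and its norm is $O(n^{1/2-a/2})$ with probability at least $1/2$. So the probability that $y+QWP\tau$ is within $2n^{1/2-a/10}$ of $\cE$ is at most $2\PP(y+WP\tau\in\cE^+)$. Here $WP\tau$ has the law of $\vartheta g$ with $\vartheta=|P\tau|/\sqrt n\ge\sqrt d$. Take a union bound over $y$, $\tau$ and the decompositions.
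\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Put $\ell=\log(1/u)$ and $d=(u\ell)^2$. Let $\cE$ be the set of vectors $Y\ge\kappa$ with at least $k$ entries at most $\kappa+u$. A vector in $\cE^+$ has $o(n)$ entries below $\kappa-u$, and at least $k-o(n)$ entries at most $\kappa+2u$.

Let $Y=y+\vartheta g$ with $\vartheta\ge u\ell$, and let $\Phi$ be the normal distribution function. Write $p_j=\PP(Y_j<\kappa-u)=\Phi(z_j)$ and $q_j=\PP(Y_j\le\kappa+2u)\le\Phi(z_j+3/\ell)$. On $[-\ell,\infty)$ we have $(\log\Phi)'\le\ell+1$, so $q_j\le e^4p_j$ if $z_j\ge-\ell$. Otherwise $q_j\le\Phi(1-\ell)\le u^2$. With $\lambda=1/200$ it follows that
\[
\E\exp\big(\lambda\mathbf 1\{Y_j\le\kappa+2u\}-\mathbf 1\{Y_j<\kappa-u\}\big)=1+(e^\lambda-1)q_j-e^\lambda(1-e^{-1})p_j\le1+u^2 .
\]
Hence $\PP(Y\in\cE^+)\le\exp(-\lambda k+u^2m+o(n))$. Since $\hh(3d)\le Cu^2\ell^3$, Lemma~\ref{lem:first} applies with $k=Cu^2\ell^3n$ for a large enough $C$.
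\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sbp}]
Take $d=16\kappa^2$ and $\cE=[-\kappa,\kappa]^m$. All but $o(n)$ entries of a vector in $\cE^+$ lie in $[-2\kappa,2\kappa]$. Each entry of $y+\vartheta g$ does so with probability at most $4\kappa/\sqrt{2\pi d}<0.4$. So $\PP(y+\vartheta g\in\cE^+)\le0.4^me^{o(n)}$. Since $\alpha\log2.5>\hh(3d)$, Lemma~\ref{lem:first} applies.
\end{proof}

\subsection{A solution with few tight constraints is not alone}\label{sec:pf-gauss}

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
Write $v_\tau=\tau-x_0$, so that $dn/2\le|v_\tau|^2\le Cn$. Put $H=I-\Pi$. For a part $I$, let $y_I$ be the value of $y$ on $I$, and let $\avg_I$ denote the average over $I$.

We may assume that some $Y(\tau)$ is admissible with probability at least $e^{-t^5n}$, since otherwise there is nothing to prove. We will show that $\tau'$ then exists with probability at least $1-e^{-t^5n}$. Split $W=W'+W''$ into independent Gaussian matrices whose entries have variances $(1-\eta)/n$ and $\eta/n$. Define the slack vector
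\[
r(\tau)=y-\kappa+W'v_\tau .
\]

\paragraph{Step 1: passing to independent rows.}
We have $W'=(1-\eta)W+W^\circ$, where $W^\circ$ is independent of $W$ and its entries have variance at most $\eta/n$. Condition on $Q'W$, and suppose that $Y(\tau)=\bar Y+\xi+e$ is admissible. Then
\[
r(\tau)=Y(\tau)-\kappa-\eta\,(Y(\tau)-y)+(1-\eta)P_{U'}Wv_\tau+W^\circ v_\tau .
\]
The last two terms are independent of $Q'W$. The first of them has expected squared norm $o(n)$. The second has entries of variance at most $C\eta\le Ct^{0.02}\zeta^2$. So with conditional probability at least $1/2$,
\begin{equation}\label{eq:r}
r(\tau)=\bar Y-\kappa+\xi'+e',\qquad\|\xi'\|_\infty\le\zeta/2,\qquad|e'|\le C\eta\sqrt n .
\end{equation}

Let $\cI$ be the set of parts $I$ with $|y_I-\kappa|\le C_1$ and $\avg_I(\kappa+2s-\bar Y)_+\le\zeta/4$. For a large constant $C_1$, the first condition excludes at most $m/4$ rows. By (A2) and Markov's inequality, the second excludes at most $72s^3L^4n/\zeta=72t^{0.05}L^2n\le m/4$ rows. So $\cI$ covers at least $m/2$ rows.

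Put $h_I=2s$ for $I\in\cI$ and $h_I=\zeta$ for the other parts. Define the overshoot
\[
O_I(r)=\Big(\frac1{|I|}\sum_{j\in I}(r_j-h_I)_++h_I-\zeta+t-(y_I-\kappa)\Big)_+ .
\]
Call $\tau$ \emph{good} if $r=r(\tau)$ satisfies
\begin{equation}\label{eq:good}
|(\zeta-r)_+|\le t^{1.99}\sqrt n\qquad\text{and}\qquad\sum_I|I|\,O_I(r)^2\le(C_2\eta)^2n,
\end{equation}
where $C_2$ is a large constant. Let $N(\tau)$ be the number of \emph{band rows} of $\tau$. These are the rows $j$ in parts of $\cI$ with $r_j(\tau)\in[s,2s]$.

We claim that \eqref{eq:r} implies that $\tau$ is good and $N(\tau)\le s^{3/2}n$. By (A2),
\[
|(\zeta-r)_+|\le(3\zeta^2L^2+C\eta)\sqrt n,\qquad N(\tau)\le9s^2L^4n+4|e'|^2/s^2,
\]
and both bounds suffice. The quantity $(\sum_I|I|O_I^2)^{1/2}$ is $1$-Lipschitz in $r$ and in $y$. So it remains to check that every $O_I$ vanishes when $e'=0$ and $y=\Pi\bar Y$. If $I\notin\cI$, this holds because $(r_j-\zeta)_+\le\bar Y_j-\kappa-t$. If $I\in\cI$, we use
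\[
(r_j-2s)_+\le\bar Y_j-\kappa+\zeta/2-2s+(\kappa+2s-\bar Y_j)_+ ,
\]
which shows that the bracket defining $O_I$ is at most $t-\zeta/4<0$. This proves the claim.

There are $e^{o(n)}$ possible sets $\cI$. So we can fix one, deterministic from now on, for which some good $\tau$ has $N(\tau)\le s^{3/2}n$ with probability at least $e^{-t^5n-o(n)}$.

\paragraph{Step 2: there are many good candidates.}
Replace the number of rows in each part $I$ by an independent Poisson variable with mean $|I|$. Keep the numbers $|I|$ in the definitions above unchanged. Let $Z$ be the number of good points of $T$, and let $Z_0$ be the number of those with $N(\tau)\le s^{3/2}n$.

The definitions were chosen to have two properties. Adding a row never makes a point good. Adding a band row of $\tau$ does not affect whether $\tau$ is good, because $\zeta\le s$ and $h_I=2s$ on $\cI$.

For fixed $\tau$, the band rows and the other rows form independent Poisson processes. The variable $N(\tau)$ is Poisson with mean at least $\rho_0sn$, for some $\rho_0=\rho_0(\alpha,\kappa,d)>0$. Indeed, on the parts of $\cI$ each $r_j(\tau)$ is Gaussian with bounded mean and with variance in $[d/4,C]$. Condition on the other rows, and suppose that $\tau$ is good. Then $Z\ge1$, and the conditional expectation of $1/Z$ given $N(\tau)$ is nondecreasing in $N(\tau)$. By Chebyshev's association inequality,
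\[
\E\,\frac{\mathbf 1\{\tau\text{ good},\,N(\tau)\le s^{3/2}n\}}{Z}\le\PP\big(N(\tau)\le s^{3/2}n\big)\,\E\,\frac{\mathbf 1\{\tau\text{ good}\}}Z\le e^{-\rho_0sn/8}\,\E\,\frac{\mathbf 1\{\tau\text{ good}\}}Z .
\]
Summing over $\tau$ gives $\E[Z_0/Z]\le e^{-\rho_0sn/8}$, where $0/0=0$.

Since $\cP$ is tame, all the Poisson variables equal their means with probability $e^{-o(n)}$. Put $\beta=\rho_0s/20$. In the original model we get
\[
\PP(Z_0\ge1,\ Z<e^{\beta n})\le e^{\beta n-\rho_0sn/8+o(n)}\le e^{-\beta n}.
\]
As $\beta$ is much larger than $t^5$, Step 1 gives $\PP(Z\ge e^{\beta n})\ge e^{-t^5n-o(n)}$.

\paragraph{Step 3: trading their number for margin.}
Fix $W'$ with $Z\ge e^{\beta n}$. Lemma~\ref{lem:spread} gives a probability measure $\pi$ on the good points, with mean $b$, such that
\begin{equation}\label{eq:subg}
\E_\pi e^{\langle w,\tau-b\rangle}\le e^{|w|^2/2\beta}\quad\text{for all }w,\qquad \theta:=\E_\pi|\tau-b|^2/n\ge s^{1.01}.
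\end{equation}
The number $q_\tau=\langle\tau-b,v_\tau\rangle$ has mean $\theta n$ under $\pi$ and is at most $Cn$. Let $\pi'$ be $\pi$ conditioned on $q_\tau\ge\theta n/2$. Then $\pi'\le(C/\theta)\pi$. Put
\[
w_\tau=(\zeta-r(\tau))_+,\qquad \mu_\tau=w_\tau(\tau-b)^\top/q_\tau,
\]
so that $\mu_\tau v_\tau=w_\tau$. Define a planted law for $W''$ by drawing $\tau\sim\pi'$ and adding $\mu_\tau$ to $W''$. Let $\mathcal L$ be its likelihood ratio with respect to the true law. Then
\[
\E\mathcal L^2=\E_{\pi'\otimes\pi'}\exp\Big(\frac n\eta\langle\mu_\tau,\mu_{\tilde\tau}\rangle_F\Big)\le\frac{C}{\theta^2}\,\E_{\pi\otimes\pi}\exp\big(\lambda|\langle\tau-b,\tilde\tau-b\rangle|\big),
\]
where, by \eqref{eq:good}, we may take $\lambda=4t^{3.98}/(\eta\theta^2)\le t^{1.25}$. By \eqref{eq:subg} and $|\tilde\tau-b|^2\le4n$,
\[
\E\mathcal L^2\le C\theta^{-2}\exp(2\lambda^2n/\beta)\le\tfrac14\exp(t^{2.1}n).
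\]

Now consider
\[
F(W)=\min_{\tau\in T}\defi_{\kappa+t/2}(y+HWv_\tau).
\]
For the planted point $\tau$ we have $W''v_\tau=w_\tau+g$, where $g$ is centered Gaussian with independent entries of variance at most $C\eta$. Write $r=r(\tau)$, and note that $r+w_\tau=\zeta+(r-\zeta)_+$. Since $H$ annihilates $y$ and constant vectors,
\[
y+HWv_\tau=y+H(r-\zeta)_++Hg .
\]
On a part $I$, the first two terms are at least
\[
y_I-\avg_I(r-\zeta)_+\ge y_I-\avg_I(r-h_I)_+-(h_I-\zeta)\ge\kappa+t-O_I(r).
\]
The entries of $Hg$ have variance at most $Ct^{2.02}$, so $|(|Hg|-t/2)_+|\le\eta\sqrt n$ with probability at least $1/2$, where the inner absolute value is entrywise. By \eqref{eq:good}, $F\le C\eta\sqrt n$ with planted probability at least $1/2$.

By Cauchy--Schwarz, this event has true probability at least $e^{-t^{2.1}n}$. The function $F$ is $C\sqrt\eta$-Lipschitz in the standard Gaussian matrix $\sqrt{n/\eta}\,W''$, and $\sqrt{\eta t^{2.1}}\le\eta$. So Fact~\ref{fact:gauss}(b) gives $F\le C\eta\sqrt n$, with a larger $C$, with probability at least $1/2$ over $W''$. Together with Step 2 and Fact~\ref{fact:gauss}(c), this yields
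\begin{equation}\label{eq:F}
\PP\big(F(W)\le C\eta\sqrt n,\ \|W\|\le C\big)\ge e^{-t^5n-o(n)} .
\end{equation}

\paragraph{Step 4: restoring the projection.}
Let $\Sigma$ be a uniformly random permutation matrix that preserves each part of $\cP$, independent of $W$. On the event in \eqref{eq:F}, let $\tau$ attain $F(W)$ and put $z=HWv_\tau$. The vector $y+\Sigma z$ has the same deficiency as $y+z$, and
\[
Q'\Sigma Wv_\tau=\Sigma z-(H-Q')\Sigma z .
\]
The matrix $H-Q'$ is a projection of rank $O(n^{1-a})$. The vector $z$ vanishes on singletons and sums to zero on each part. So $\Sigma z$ is centered, and its covariance has norm at most $|z|^2/(n^{1-a/2}-1)=O(n^{a/2})$. Hence $\E_\Sigma|(H-Q')\Sigma z|^2=o(n)$.

Since $\Sigma W$ has the law of $W$, the quantity $F'=\min_{\tau\in T}\defi_{\kappa+t/2}(Y(\tau))$ is at most $C\eta\sqrt n$ with probability at least $e^{-2t^5n}$. It is $C$-Lipschitz in $\sqrt nW$, and $t^{5/2}\le\eta$. By Fact~\ref{fact:gauss}(b), after increasing $C$, we have $\PP(F'>C\eta\sqrt n)\le e^{-t^5n}$.
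\end{proof}

\appendix
\section{Additional proofs}\label{sec:app}

\subsection{Auxiliary probability facts}

\begin{fact}[Standard Gaussian estimates]\label{fact:gauss}
Let $g$ be a standard Gaussian vector.
\begin{enumerate}
\item[(a)] For every event $\cE$ of positive probability, $|\E[g\mid\cE]|^2\le2\log(1/\PP(\cE))$.
\item[(b)] If $F$ is $\lambda$-Lipschitz and $\PP(F(g)\le x)\ge e^{-u}$, then $\PP\big(F(g)>x+\lambda\sqrt{2u}+\lambda\sqrt{2u'}\big)\le e^{-u'}$ for every $u'>0$.
\item[(c)] A normalized Gaussian matrix has operator norm at most $C$ with probability at least $1-e^{-n}$.
\end{enumerate}
\end{fact}

\begin{fact}[Matrix Rosenthal inequality {\cite[Theorem A.1]{CGT12}}]\label{fact:ros}
Let $Y_b$ be independent positive semidefinite $k\times k$ matrices, where $k\ge3$, and let $p\ge2\log k$. Then
\[
\Big(\E\Big\|\sum_bY_b\Big\|^p\Big)^{1/p}\le2\Big\|\sum_b\E Y_b\Big\|+8ep\Big(\E\max_b\|Y_b\|^p\Big)^{1/p}.
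\]
\end{fact}

\begin{lemma}[F\"ollmer's coupling \cite{Fol85,Leh13}]\label{lem:follmer}
Let $X$ have density $f$ with respect to $\gs$ on a Euclidean space, where $f$ is positive, smooth and bounded, with bounded gradient. Then $X$ can be coupled with $\Xi\sim\gs$ so that $\E\|X-\Xi\|^q\le\E\|\nabla\log f(X)\|^q$ for every norm and every $q\ge1$.
\end{lemma}

\begin{proof}
Let $(\omega_u)_{u\le1}$ have density $f(\omega_1)$ with respect to Wiener measure, and set $X=\omega_1$. Put $f_u(x)=\E f(x+\sqrt{1-u}\,g)$. By Girsanov's theorem, $\Xi=\omega_1-\int_0^1\nabla\log f_u(\omega_u)\,du$ is standard Gaussian. Differentiating under the expectation shows that $\nabla\log f_u(\omega_u)=\E[\nabla\log f(X)\mid\omega_u]$. Now apply Jensen's inequality.
\end{proof}

\subsection{Lemmas for correcting approximate solutions}

\begin{lemma}\label{lem:steer}
There are $c_1,C>0$, depending only on $\alpha$, such that with probability $1-\exp(-\Omega(n^{1/3}))$ the matrix $A$ is \emph{regular} in the following sense.
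\begin{enumerate}
\item $\|A\|\le C_0$, every row has norm at most $2$, and every entry has absolute value at most $n^{-1/3}$.
\item For all $J\subseteq[m]$ with $|J|\le c_1n$ and all $w\in\R^J$ with $|w|\le c_1\sqrt n$, there is $z\in[-1,1]^n$ with $Az\ge w$ on $J$ and $Az\ge-C$ outside $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is standard. For a fixed unit vector $u$, we have $\|A^\top u\|_1\ge0.7\sqrt n$ except with probability $e^{-cn}$. On item 1, the map $u\mapsto\|A^\top u\|_1$ is $C_0\sqrt n$-Lipschitz. If $c_1$ is small, a union bound over a $(0.2/C_0)$-net shows that $\|A^\top u\|_1\ge\sqrt n|u|/2$ for all $u$ with at most $3c_1n$ nonzero entries.

Suppose that item 2 fails. By the separating hyperplane theorem there is $u\ge0$ with
\[
\|A^\top u\|_1<\langle u_J,w\rangle-C\|u_{J^c}\|_1 .
\]
Let $u'$ keep the entries of $u$ in $J$ and its $\lceil c_1n\rceil$ largest other entries. Then $|u-u'|\le\|u_{J^c}\|_1/\sqrt{c_1n}$. So the left side is at least $\sqrt n|u'|/2-C_0c_1^{-1/2}\|u_{J^c}\|_1$. The right side is at most $c_1\sqrt n|u'|-C\|u_{J^c}\|_1$. This is a contradiction when $c_1\le1/2$ and $C\ge C_0c_1^{-1/2}$.
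\end{proof}

Suppose that $A$ is regular. Let $x=(1-\eps)\tau+\eps z$, where $\tau\in\cube$ and $z\in[-1,1]^n$. Round $x$ to $\tau'\in\cube$ with independent coordinates and mean $x$. Each coordinate of $\tau'$ differs from that of $\tau$ with probability at most $\eps$. Each entry $\xi_j$ of $A(\tau'-x)$ has variance at most $16\eps$, and is a sum of independent terms bounded by $2n^{-1/3}$. Bernstein's inequality gives, for $u>0$,
\begin{equation}\label{eq:bern}
\PP(|\xi_j|>u)+\E(|\xi_j|-u)_+^2\le C\exp\big(-c\min\{u^2/\eps,\ un^{1/3}\}\big).
\end{equation}

\begin{lemma}\label{lem:repair}
Let $A$ be regular, let $\tau\in\cube$, and let $n$ be large.
\begin{enumerate}
\item[(a)] Let $u>0$ be small in terms of $\alpha$ and an upper bound on $\kappa'$. If $\defi_{\kappa'}(A\tau)\le u^{2.01}\sqrt n$, then $\cS(G,\kappa'-2u)$ meets $B_{u^2n}(\tau)$.
\item[(b)] Let $t>0$ be small. If $\tau\in\cS(G,\kappa+t/4)$, then $|\cS(G,\kappa+t/10)\cap B_{t^2n}(\tau)|\ge e^{t^3n}$.
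\end{enumerate}
\end{lemma}

\begin{proof}
(a) We describe one round, which is valid for every small $u\ge n^{-1/5}/2$. Let $D=(\kappa'-A\tau)_+$, $J=\{j:D_j>u/4\}$ and $\eps=u^{2.005}$. Then $|J|\le16u^{2.02}n$ and $|D/\eps|\le u^{0.005}\sqrt n$. Take $z$ from Lemma~\ref{lem:steer} with $w=D_J/\eps$. The point $x=(1-\eps)\tau+\eps z$ satisfies
\[
Ax\ge\kappa'-u/4-(C+\kappa'_+)\eps\ge\kappa'-u/2 .
\]
Round $x$. At level $u/2$, the right side of \eqref{eq:bern} is at most $C\exp(-cu^{-0.005})$. So by Markov's inequality some $\tau'$ satisfies
\[
d_H(\tau',\tau)\le3\eps n,\qquad \defi_{\kappa'-u}(A\tau')\le(u/2)^{2.01}\sqrt n .
\]
If $u\le n^{-1/5}$, a union bound over the rows lets us take this deficiency to be zero. Repeat with $(\tau',\kappa'-u,u/2)$ until that happens. The levels drop by at most $2u$ in total, and the distances add up to at most $4u^{2.005}n\le u^2n$.

(b) Flip each coordinate of $\tau$ independently with probability $\eps=t^3$. This is a rounding of $x=(1-2\eps)\tau$, and $Ax\ge\kappa+t/5$. By \eqref{eq:bern}, with probability at least $1/2$ the result has between $\eps n/2$ and $2\eps n$ flips, and has deficiency at most $t^{100}\sqrt n$ at level $\kappa+t/8$. Each such outcome has probability at most $\eps^{\eps n/2}\le e^{-3t^3n}$. So there are at least $e^{3t^3n}/2$ of them. Apply (a) to each with $u=t^{10}$. Every resulting point lies in $\cS(G,\kappa+t/10)\cap B_{t^2n}(\tau)$, and it arises from at most $e^{\hh(t^{20})n}\le e^{t^3n}$ outcomes.
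\end{proof}

\subsection{Two regularity lemmas}

\begin{lemma}\label{lem:part}
Let $U\subseteq\R^m$ have dimension $O(n^{1-a})$, and let $|y_0|\le C_0\sqrt n$. There is a family of $e^{o(n)}$ tame partitions, depending only on $U,y_0,t$ and $a$, with the following property. For every $\bar Y$ with $|\bar Y|\le C_0\sqrt n$, some partition in the family satisfies
\[
|y_0-\Pi y_0|=o(\sqrt n)\qquad\text{and}\qquad|P_{U+\ran\Pi}\bar Y-\Pi\bar Y|\le t^5\sqrt n .
\]
\end{lemma}

\begin{proof}
We \emph{refine} a partition by a vector $z$ with $|z|\le C_0\sqrt n$ in three steps. First, make each row with $|z_j|>\log n$ a singleton. Second, split the remaining rows of each part according to $\lfloor z_j\log n\rfloor$. Third, break every part of size below $n^{1-a/2}$ into singletons. Afterwards $|z-\Pi z|\le\sqrt m/\log n$, and this stays true under further refinement. After $O(1)$ refinements of the trivial partition there are $\log^{O(1)}n$ large parts and $O(n/\log^2n)$ singletons. So the partition is tame.

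Start by refining the trivial partition by $y_0$. While the second inequality fails, refine by a point $z$ of a net of $U'=U+\ran\Pi$ with $|z-P_{U'}\bar Y|\le1$. Before this step,
\[
\dist(\bar Y,\ran\Pi)^2\ge\dist(\bar Y,U')^2+t^{10}n .
\]
After it, the distance from $\bar Y$ to the new range is at most $\dist(\bar Y,U')+o(\sqrt n)$. So the process stops within $2C_0^2t^{-10}$ steps. Each step chooses among $e^{o(n)}$ net points, and the family consists of all partitions that can arise in this way.
\end{proof}

\begin{lemma}\label{lem:spread}
Every set of at least $e^{\beta n}$ points of $\cube$ carries a probability measure $\pi$, with mean $b$, such that $\E_\pi e^{\langle w,\tau-b\rangle}\le e^{|w|^2/2\beta}$ for all $w\in\R^n$, and such that $\theta=\E_\pi|\tau-b|^2/n$ satisfies $\hh(\theta/2)\ge\beta/2$.
\end{lemma}

\begin{proof}
Choose $\pi$ to maximize $\mathrm{Ent}(\pi)+\beta|b|^2/2$, where $\mathrm{Ent}$ is Shannon entropy. The first-order condition gives $\pi(\tau)\propto e^{\beta\langle b,\tau\rangle}$. For any other measure $\pi'$ on the set, with mean $b'$, maximality then gives
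\[
\mathrm{KL}(\pi'\|\pi)=\mathrm{Ent}(\pi)-\mathrm{Ent}(\pi')+\beta\langle b,b-b'\rangle\ge\beta|b'-b|^2/2 .
\]
The first claim follows from the Gibbs variational principle. Comparing with the uniform measure gives $\mathrm{Ent}(\pi)\ge\beta n/2$. By subadditivity and concavity, $\mathrm{Ent}(\pi)\le\sum_i\hh((1-b_i^2)/2)\le n\hh(\theta/2)$.
\end{proof}

\subsection{Reduction to deterministic protocols}\label{sec:det}

Fixing the seed of an $a$-protocol gives a deterministic $a$-protocol. All our bounds are uniform over deterministic protocols. Averaging over the seed extends them to randomized ones.

\end{document}
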